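\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\keep}{keep}
\DeclareMathOperator{\fil}{fill}

\begin{document}

\title[A short proof of Jerkovi\'c's character formulas]{A short proof of the character formulas for Feigin-Stoyanovsky's type subspaces of standard $\mathfrak{sl}(3,\mathbb{C})^{\widetilde{}}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B67; Secondary 05A19}


\begin{abstract}
We give a short proof of Jerkovi\'c's fermionic formulas for the characters of all Feigin-Stoyanovsky's type subspaces of standard $\mathfrak{sl}(3,\mathbb{C})^{\widetilde{}}$-modules. The linear term of each formula factors as a monomial times a sum over tilings of a strip by squares and dominoes. Reflection of the strip and one shift of summation indices then give a three-term recurrence which determines the characters.
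\end{abstract}

\maketitle

\section{Introduction}

This paper contains a new proof of the main theorem of \cite{J2}, a fermionic formula for the character of the Feigin-Stoyanovsky's type subspace $W(\Lambda)$ of an arbitrary standard $\mathfrak{sl}(3,\mathbb{C})^{\widetilde{}}$-module. The proof in \cite{J2}, modeled on the method of Andrews \cite{A}, verifies a five-term recurrence coming from the exact sequences of \cite{J1}. Its difficulty lies in the so-called linear term, which is a sum over binary words. We show that this term is a monomial times a tiling polynomial with an evident reflection symmetry. Because of this symmetry, it is enough to verify a three-term recurrence in which the two colors are interchanged. All highest weights are treated at once, and the only result used without proof is Primc's basis theorem \cite{P1}.

Other approaches reach the weights $\Lambda=k_0\Lambda_0+k_1\Lambda_1+k_2\Lambda_2$ for which the linear term is a monomial. A specialized character for $k_2=0$ is computed in \cite{FJMMT} by means of vertex operators, and quasi-particle bases for $k_0k_2=0$ are constructed in \cite{JP}. A different fermionic formula, for a specialized character, is found in \cite{FJMMT2}, and bosonic formulas in \cite{FJLMM}. As far as we know, \cite{J2} contains the only earlier proof of the formula for all $\Lambda$.

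Section 2 fixes the setting and recalls the basis theorem. In Section 3 we derive the recurrence, state the character formula as Theorem \ref{thm_main}, factor its linear term, and indicate which ideas come from earlier work. Section 4 checks that the formula solves the recurrence.

\section{Feigin-Stoyanovsky's type subspaces}

\subsection{Preliminaries}

Let $\mathfrak{g}=\mathfrak{sl}(3,\mathbb{C})$, with simple roots $\alpha_1,\alpha_2$ and root vectors $x_\alpha$. Its affinization is $\tilde{\mathfrak{g}}=\mathfrak{g}\otimes\mathbb{C}[t,t^{-1}]\oplus\mathbb{C}c\oplus\mathbb{C}d$, and $x(n)$ stands for $x\otimes t^n$. The fundamental weights of $\tilde{\mathfrak{g}}$ are $\Lambda_0,\Lambda_1,\Lambda_2$. Throughout, $k_0,k_1,k_2$ are non-negative integers with sum $k\geq1$, and $v_\Lambda$ is a highest weight vector of the level $k$ standard module $L(\Lambda)$, where $\Lambda=k_0\Lambda_0+k_1\Lambda_1+k_2\Lambda_2$.

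\subsection{Definition of Feigin-Stoyanovsky's type subspaces}

The roots $\gamma_1=\alpha_1+\alpha_2$ and $\gamma_2=\alpha_2$ are called colors. The elements $x_{\gamma_1}(n)$, $x_{\gamma_2}(n)$, $n\in\mathbb{Z}$, span a commutative subalgebra $\tilde{\mathfrak{g}}_1$, and the subspace we study is
\begin{align*}
W(\Lambda)=U(\tilde{\mathfrak{g}}_1)\cdot v_\Lambda\subset L(\Lambda).
\end{align*}

\subsection{Combinatorial bases}

\begin{definition}
A finitely supported sequence $(a_0,a_1,\dots)$ of non-negative integers is admissible for $(k_0,k_1,k_2)$ if
\begin{align*}
a_0\leq k_0,\qquad a_0+a_1\leq k_0+k_1,\qquad a_i+a_{i+1}+a_{i+2}\leq k\quad(i\geq0).
\end{align*}
\end{definition}

\begin{theorem}[Primc \cite{P1}] \label{thm_basis}
The vectors $\prod_{j\geq0}x_{\gamma_1}(-j-1)^{a_{2j}}x_{\gamma_2}(-j-1)^{a_{2j+1}}\,v_\Lambda$, with $(a_i)$ admissible for $(k_0,k_1,k_2)$, form a basis of $W(\Lambda)$.
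\end{theorem}

\section{Formal characters of Feigin-Stoyanovsky's type subspaces}

\subsection{Definition of formal character}

The formal character $\chi(W(\Lambda))(z_1,z_2;q)$ is the graded dimension of $W(\Lambda)$ in which $v_\Lambda$ has weight $1$ and each factor $x_{\gamma_i}(-n)$ contributes $z_iq^n$. We abbreviate it to $\chi_{k_0,k_1,k_2}(z_1,z_2)$. By Theorem \ref{thm_basis},
\begin{align} \label{character}
\chi_{k_0,k_1,k_2}(z_1,z_2)=\sum_{(a_i)\text{ admissible}}\ \prod_{j\geq0}(z_1q^{j+1})^{a_{2j}}(z_2q^{j+1})^{a_{2j+1}}.
\end{align}

\subsection{Recurrence relations for formal characters}

Any series or polynomial indexed by a triple with first entry $-1$ is understood to be zero.

\begin{proposition} \label{prop_rec}
The level $k$ characters are the only family of series in $\mathbb{Z}[[q,z_1,z_2]]$ which satisfies $\chi_{k_0,k_1,k_2}(0,0)=1$ and
\begin{align} \label{rec}
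\chi_{k_0,k_1,k_2}(z_1,z_2)-\chi_{k_0-1,k_1+1,k_2}(z_1,z_2)=(qz_1)^{k_0}\chi_{k_1,k_2,k_0}(z_2,qz_1)
\end{align}
for all triples $(k_0,k_1,k_2)$ of level $k$.
\end{proposition}

\begin{proof}
The value at $(0,0)$ is clear from \eqref{character}. The left-hand side of \eqref{rec} is the part of \eqref{character} with $a_0=k_0$. For this $a_0$, the conditions involving $a_0$ read $a_1\leq k_1$ and $a_1+a_2\leq k_1+k_2$. Thus $(a_1,a_2,\dots)$ is an arbitrary sequence admissible for $(k_1,k_2,k_0)$. Its weights $qz_2,q^2z_1,q^2z_2,\dots$ are the usual ones with $(z_1,z_2)$ replaced by $(z_2,qz_1)$. This gives \eqref{rec}.

Suppose that the difference $\Delta$ of two solutions is not zero. Put $\deg z_1=1$ and $\deg z_2=\deg q=2$, and let $m$ be the least degree of a monomial occurring in any $\Delta_{k_0,k_1,k_2}$. Every such monomial contains $z_1$ or $z_2$, so the substitution $(z_1,z_2)\to(z_2,qz_1)$ raises its degree. By \eqref{rec}, the series $\Delta_{k_0,k_1,k_2}$ and $\Delta_{k_0-1,k_1+1,k_2}$ therefore agree in degree $m$. Descending to first entry $-1$ shows that all of them vanish in degree $m$, a contradiction.
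\end{proof}

\subsection{Character formulas}

Let $X_i,Y_i$, $i\geq1$, be indeterminates, and let $I=[s,t]$ be a possibly empty interval of positive integers. A word on $I$ is an element $p=(p_i)\in\{0,1\}^I$, and $|p|$ is its number of ones. We write $X^p=\prod_{i\in I}X_i^{p_i}$ and $X_I=\prod_{i\in I}X_i$, and likewise for $Y$.

\begin{definition}
For a word $p$ on $I$ define the polynomial
\begin{align*}
e(p)=X^p\prod_{\substack{i,\,i+1\in I\\ (p_i,p_{i+1})=(0,1)}}\Big(1-\frac{X_i}{X_{i+1}}\Big).
\end{align*}
Let $\keep_r(p)$ be the word obtained from $p$ by keeping its first $r$ ones and turning the other ones into zeros. Let $\fil_r(p)$ be the word obtained by turning the first $r$ zeros of $p$ into ones. The linear term is
\begin{align} \label{linear}
L_{k_0,k_1,k_2}=\sum_{p\in\{0,1\}^k,\ |p|=k_1+k_2}e(p)\,Y^{\keep_{k_2}(p)}.
\end{align}
\end{definition}

\begin{definition}
Put $(q)_m=(1-q)\cdots(1-q^m)$. For a polynomial $P$ in $X_1,\dots,X_k$, $Y_1,\dots,Y_k$ define
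\begin{align*}
\langle P\rangle(z_1,z_2)=\sum_{\substack{N_{1,1}\geq\dots\geq N_{1,k}\geq0\\ N_{2,k}\geq\dots\geq N_{2,1}\geq0}}P\cdot\prod_{i=1}^k\frac{q^{N_{1,i}^2+N_{2,i}^2+N_{1,i}N_{2,i}}\,z_1^{N_{1,i}}z_2^{N_{2,i}}}{(q)_{N_{1,i}-N_{1,i+1}}(q)_{N_{2,i}-N_{2,i-1}}},
\end{align*}
where $N_{1,k+1}=N_{2,0}=0$ and $P$ is evaluated at $X_i=q^{N_{1,i}}$, $Y_i=q^{N_{2,i}}$.
\end{definition}

Under this evaluation $e(p)$ and $Y^{\keep_{k_2}(p)}$ become the expressions denoted by $l^1_p(q)\delta^1_p(q)$ and $l^2_{g^1_{k_1}(p)}(q)$ in \cite{J2}. So the next statement is exactly \cite[Theorem 3.11]{J2}.

\begin{theorem} \label{thm_main}
For every dominant integral weight $\Lambda=k_0\Lambda_0+k_1\Lambda_1+k_2\Lambda_2$ of level $k$,
\begin{align*}
\chi(W(\Lambda))(z_1,z_2;q)=\langle L_{k_0,k_1,k_2}\rangle(z_1,z_2).
\end{align*}
\end{theorem}

\begin{example}
The words $110$, $101$ and $011$ give
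\begin{align*}
L_{1,1,1}&=X_1X_2Y_1+X_1(X_3-X_2)Y_1+(X_2-X_1)X_3Y_2\\
&=(X_1Y_1+X_2Y_2-X_1Y_2)\,X_3.
\end{align*}
\end{example}

We now show that the linear term always factors in this way. For $0\leq r\leq\#I$ set
\begin{align*}
D_r(I)=\sum_{p\in\{0,1\}^I,\ |p|=r}e(p)\,Y^p.
\end{align*}
Let $P\mapsto P^*$ be the involution which exchanges $X_i$ and $Y_{k+1-i}$ for $i=1,\dots,k$.

\begin{lemma} \label{lem_tilings}
For $I=[s,t]\subset[1,k]$ and $0\leq r\leq\#I$ we have
\begin{align}
D_r([s,t])^*&=D_r([k+1-t,\,k+1-s]), \label{reflect}\\
\sum_{p\in\{0,1\}^I,\ |p|=r}e(p)&=X_{[t-r+1,\,t]}. \label{collapse}
\end{align}
\end{lemma}

\begin{proof}
In $e(p)Y^p$, an occurrence of $01$ at positions $i,i+1$ contributes the factor $X_{i+1}Y_{i+1}-X_iY_{i+1}$. Multiplying out, we see that $D_r(I)$ is the total weight of the tilings of $I$ by
\begin{itemize}
\item white squares $\{i\}$ of weight $1$,
\item black squares $\{i\}$ of weight $X_iY_i$,
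\item dominoes $\{i,i+1\}$ of weight $-X_iY_{i+1}$,
\end{itemize}
in which exactly $r$ tiles are not white. (The word is recovered by reading these tiles as $0$, $1$ and $01$.) The involution $*$ sends the weight of each tile to the weight of its mirror image under $i\mapsto k+1-i$. This proves \eqref{reflect}.

Now set all $Y_i=1$. On the cells $i,i+1$, a domino has weight $-X_i$, while a black square followed by a white one has weight $X_i$. Replace the leftmost occurrence of either pattern by the other pattern. This creates no occurrence further left, so it is a sign-reversing involution, and it preserves $r$. The only tiling containing neither pattern consists of white squares followed by $r$ black squares. This proves \eqref{collapse}.
\end{proof}

\begin{proposition} \label{prop_factor}
For every triple $(k_0,k_1,k_2)$ of level $k$,
\begin{align}
L_{k_0,k_1,k_2}&=D_{k_2}([1,k_0+k_2])\,X_{[k_0+k_2+1,\,k]}, \label{factor}\\
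L_{k_1,k_2,k_0}^*&=\sum_{p\in\{0,1\}^k,\ |p|=k_0}e(p)\,Y^{\fil_{k_2}(p)}. \label{dual}
\end{align}
\end{proposition}

\begin{proof}
If a word is cut as $p=p'p''$ without splitting an occurrence of $01$, then $e(p)=e(p')e(p'')$. Here both pieces keep their positions.

In \eqref{linear}, cut $p$ just after its $k_2$-th one, with $p'$ empty if $k_2=0$. The summand is $e(p')Y^{p'}e(p'')$. For fixed $p'$, the word $p''$ is arbitrary with $k_1$ ones, so by \eqref{collapse} the sum of $e(p'')$ is $X_{[k_0+k_2+1,k]}$. Pad $p'$ on the right with zeros to length $k_0+k_2$. This does not change $e(p')Y^{p'}$, and it produces each word on $[1,k_0+k_2]$ with $k_2$ ones exactly once. Hence \eqref{factor} holds.

In \eqref{dual}, cut $p$ just before its $(k_2+1)$-th zero, with $p''$ empty if $k_1=0$. If $p'$ has length $j$, the summand is $e(p')Y_{[1,j]}e(p'')Y^{p''}$. For fixed $p''$, the word $p'$ is arbitrary with $j-k_2$ ones, so by \eqref{collapse} the sum of $e(p')$ is $X_{[k_2+1,j]}$. The total contribution of $p''$ is thus $Y_{[1,k_2]}e(w)Y^w$, where $w=1\cdots1p''$ is a word on $[k_2+1,k]$. Each word on this interval with $k_0$ ones arises exactly once. So the right-hand side of \eqref{dual} is $Y_{[1,k_2]}D_{k_0}([k_2+1,k])$, which equals $L_{k_1,k_2,k_0}^*$ by \eqref{factor} and \eqref{reflect}.
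\end{proof}

\subsection{Comparison with known results}

For $k_2=0$ and $k_0=0$, formula \eqref{factor} reduces to the monomials $X_{[k_0+1,k]}$ and $X_{[1,k]}Y_{[1,k_2]}$ found in \cite{J2}; these are the cases treated in \cite{JP}. We have not seen the general factorization \eqref{factor} in the literature. Tiling polynomials of the same kind as $D_r$ occur as hard particle partition functions in \cite{DK}, and the cancellation in Lemma \ref{lem_tilings} is the usual inclusion-exclusion for words avoiding the factor $10$.

Proposition \ref{prop_rec} is a two-color form of the recurrence and uniqueness statement in \cite[Section 2]{FJLMM}. For $k_1>0$, subtracting the instances of \eqref{rec} for $(k_0,k_1,k_2)$ and $(k_0,k_1-1,k_2+1)$, and applying \eqref{rec} once more, gives the recurrence solved in \cite{J2}.

From \cite{J2} we take the plan of verifying a recurrence by shifting summation indices by a binary word. In particular, Lemma \ref{lem_shift} below is a condensed form of the computation in \cite[Lemmas 4.3 and 4.5]{J2}. Also, \eqref{collapse} is a special case of \cite[Lemma 3.14]{J2}, and an identity like \eqref{difference} below is a step in \cite[Lemma 4.1]{J2}. All of these are proved here directly. The tilings replace the partial order on words and the two interchanges of summation over it. The reflection makes it unnecessary to shift the second color or to compute the four-term combination of linear terms.

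\section{Proof of the main result}

Two properties of the sums $\langle P\rangle$ are needed. First, the change of indices $N_{1,i}\leftrightarrow N_{2,k+1-i}$ shows that
\begin{align} \label{symmetry}
\langle P^*\rangle(z_1,z_2)=\langle P\rangle(z_2,z_1).
\end{align}
To state the second, let $p\in\{0,1\}^k$. Write $\bar p=(1-p_i)$ for the complementary word, and let $e^+(p)$ be the value of $e(p_1,\dots,p_k,1)$ at $X_{k+1}=1$.

\begin{lemma} \label{lem_shift}
If $P$ is a polynomial in $Y_1,\dots,Y_k$ only, then
\begin{align*}
\langle e^+(p)\,P\rangle(z_1,z_2)=(qz_1)^{|\bar p|}\,\langle e(\bar p)\,Y^{\bar p}\,P\rangle(qz_1,z_2).
\end{align*}
\end{lemma}

\begin{proof}
Set $1/(q)_m=0$ for $m<0$. Then the indices of the first color may run over $\mathbb{Z}^k$, and
\begin{align} \label{absorb}
\frac{1-q^m}{(q)_m}=\frac{1}{(q)_{m-1}}\qquad\text{for all }m\in\mathbb{Z}.
\end{align}
Call these indices $N_i$ on the left and $M_i$ on the right, with $N_{k+1}=M_{k+1}=0$ and $p_{k+1}=1$. We claim that the summands agree when $N_i=M_i+\bar p_i$ and the $N_{2,i}$ are the same.

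Put $n_i=N_i-N_{i+1}$ and $m_i=M_i-M_{i+1}$ for $1\leq i\leq k$, so that $n_i-m_i=p_{i+1}-p_i$. The factor $1-q^{n_i}$ occurs in $e^+(p)$ exactly when $n_i=m_i+1$, and $1-q^{m_i}$ occurs in $e(\bar p)$ exactly when $m_i=n_i+1$. By \eqref{absorb}, on each side these factors combine with the denominators of the first color to give $\prod_i1/(q)_{\min(m_i,n_i)}$. The powers of $z_1$ clearly agree. So do the powers of $q$, because for $p_i\in\{0,1\}$
\begin{align*}
N_i^2+N_iN_{2,i}+p_iN_i=M_i^2+M_iN_{2,i}+M_i+\bar p_i\,(1+M_i+N_{2,i}).
\end{align*}
All remaining factors depend only on the $N_{2,i}$ and are the same on both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We check that the series $\langle L_{k_0,k_1,k_2}\rangle$ satisfy the conditions of Proposition \ref{prop_rec}. The value at $z_1=z_2=0$ is the value of \eqref{linear} at $X_i=Y_i=1$. Only the word $1\cdots10\cdots0$ contributes, so this value is $1$.

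By \eqref{factor} at levels $k$ and $k+1$, the polynomial $L_{k_0,k_1,k_2}$ is obtained from $L_{k_0,k_1+1,k_2}$ by setting $X_{k+1}=1$. In the sum \eqref{linear} defining $L_{k_0,k_1+1,k_2}$, the words ending in $0$ contribute $L_{k_0-1,k_1+1,k_2}$. The words ending in $1$ therefore give
\begin{align} \label{difference}
L_{k_0,k_1,k_2}-L_{k_0-1,k_1+1,k_2}=\sum_{p\in\{0,1\}^k,\ |p|=k_1+k_2}e^+(p)\,Y^{\keep_{k_2}(p)}.
\end{align}
Here $|\bar p|=k_0$ and $\bar p+\keep_{k_2}(p)=\fil_{k_2}(\bar p)$. Applying Lemma \ref{lem_shift} to each summand, and then \eqref{dual} and \eqref{symmetry}, we obtain
\begin{align*}
\langle L_{k_0,k_1,k_2}-L_{k_0-1,k_1+1,k_2}\rangle(z_1,z_2)
&=(qz_1)^{k_0}\sum_{|\bar p|=k_0}\big\langle e(\bar p)\,Y^{\fil_{k_2}(\bar p)}\big\rangle(qz_1,z_2)\\
&=(qz_1)^{k_0}\,\langle L_{k_1,k_2,k_0}^*\rangle(qz_1,z_2)\\
&=(qz_1)^{k_0}\,\langle L_{k_1,k_2,k_0}\rangle(z_2,qz_1).
\end{align*}
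This is \eqref{rec}, and the theorem follows.
\end{proof}

\begin{thebibliography}{FJMMT2}

\bibitem[A]{A} G. E. Andrews, \emph{An analytic generalization of the Rogers-Ramanujan identities for odd moduli}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 4082--4085.

\bibitem[DK]{DK} P. Di Francesco and R. Kedem, \emph{Q-systems, heaps, paths and cluster positivity}, Comm. Math. Phys. \textbf{293} (2010), 727--802; arXiv:0811.3027.

\bibitem[FJLMM]{FJLMM} B. Feigin, M. Jimbo, S. Loktev, T. Miwa and E. Mukhin, \emph{Bosonic formulas for $(k,l)$-admissible partitions}, Ramanujan J. \textbf{7} (2003), 485--517; arXiv:math/0107054. Addendum, arXiv:math/0112104.

\bibitem[FJMMT]{FJMMT} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama, \emph{Fermionic formulas for $(k,3)$-admissible configurations}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 125--162.

\bibitem[FJMMT2]{FJMMT2} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama, \emph{Particle content of the $(k,3)$-configurations}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 163--220.

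\bibitem[J1]{J1} M. Jerkovi\'c, \emph{Recurrence relations for characters of affine Lie algebra $A_\ell^{(1)}$}, J. Pure Appl. Algebra \textbf{213} (2009), 913--926.

\bibitem[J2]{J2} M. Jerkovi\'c, \emph{Character formulas for Feigin-Stoyanovsky's type subspaces of standard $\mathfrak{sl}(3,\mathbb{C})^{\widetilde{}}$-modules}, Ramanujan J. \textbf{27} (2012), 357--376; arXiv:1105.2927. Statement numbers refer to the arXiv version.

\bibitem[JP]{JP} M. Jerkovi\'c and M. Primc, \emph{Quasi-particle fermionic formulas for $(k,3)$-admissible configurations}, Cent. Eur. J. Math. \textbf{10} (2012), 703--721; arXiv:1107.3900.

\bibitem[P1]{P1} M. Primc, \emph{Vertex operator construction of standard modules for $A_n^{(1)}$}, Pacific J. Math. \textbf{162} (1994), 143--187.

\end{thebibliography}

\end{document}
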